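\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\L{\mathbb L}
\def\O{\mathcal O}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cV{\mathcal V}
\def\Sym{{\rm Sym}}
\def\IC{{\rm IC}}
\def\IH{{\rm IH}}
\def\Rad{{\rm Rad}}
\def\nc{{\rm nc}}

\begin{document}

\title[Secant varieties of surfaces]{Intersection cohomology of the secant
varieties of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the intersection cohomology, with its Hodge structure, of the
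$k$-th secant variety $\sigma_k$ of a smooth projective surface $S$, for every
$k$ and every embedding by a $(2k-1)$-very ample line bundle. Its primitive part
is given by G\"ottsche's formula for the Hilbert schemes of points of $S$ with a
few generators left out. This follows from an explicit decomposition theorem for
the secant bundle: the only summands are the intersection complexes of
$\sigma_1,\dots,\sigma_k$ with constant coefficients. We obtain it by computing
the Radon transforms of these complexes. We also find the local intersection
cohomology of $\sigma_k$ at a general point of each $\sigma_r$. Such results were
previously known for curves and for the variety of secant lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth connected complex projective surface, let $L$ be a very ample
line bundle on $S$, and let $V=H^0(S,L)$. Then $S$ lies in the projective space
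$\P$ of lines in $V^*$, whose dual is the linear system $|L|$. Write
$\langle\xi\rangle\subset\P$ for the span of a finite subscheme $\xi\subset S$.
One calls $L$ \emph{$a$-very ample} if $V\to H^0(L|_\xi)$ is onto for all $\xi$ of
length $a+1$. The Hilbert scheme of points $S^{[k]}$ is smooth and irreducible of
dimension $2k$ \cite{Fo}. So if $L$ is $(k-1)$-very ample, the \emph{secant bundle}
$$B_k=\{(\xi,\alpha)\in S^{[k]}\times\P \ | \ \alpha\in\langle\xi\rangle\}$$
is a $\P^{k-1}$-bundle over $S^{[k]}$, smooth of dimension $3k-1$. The image of the
projection $\pi_k:B_k\to\P$ is the $k$-th secant variety $\sigma_k$ of $S$. Our aim
is to decompose $\pi_{k*}\Q$ and to compute the intersection cohomology of
$\sigma_k$.

For the secant varieties of a curve this problem was solved by Brogan \cite{Br}.
Chen, Dirks, Olano and Raychaudhury \cite{CDOR}, continuing \cite{OR}, treat the
Hodge theory of $\sigma_k$ for curves and of $\sigma_2$ in any dimension. To our
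knowledge the problem has remained open for $k\geq3$ in every dimension greater
than one. On a curve the fibers of $\pi_k$ are symmetric products, and for $k=2$
they are points or blow-ups. For a surface they are the varieties of subschemes
containing a given subscheme, which are singular in general and depend on its
scheme structure.

We avoid these fibers by applying the Radon transform, the projective form of the
Fourier-Deligne transform. It replaces $B_k$ by the relative Hilbert scheme of the
curves in $|L|$, to which the support theorem of Maulik-Yun \cite{MY} and
Migliorini-Shende \cite{MS} applies. The technique of transforming the secant bundle
and then recognizing the simple summands by induction on their supports is due to
Dobrovolska \cite{Do}, who used it for curves. For the case $k=1$ see \cite{Be}. On
the side of $|L|$, relative Hilbert schemes were used in \cite{PSSZ} to compute
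refined BPS invariants of del Pezzo surfaces.

The decomposition of $\pi_{k*}\Q$ is given in Theorem \ref{main} under a hypothesis
on the reducible curves in $|L|$, and in Theorem \ref{any} under the positivity
hypothesis of \cite{Br} and \cite{CDOR}. From it we derive the global intersection
cohomology in Theorem \ref{global} and the local one in Proposition \ref{local}.

\subsection*{Main theorem when few curves are reducible}

All cohomology has rational coefficients. A \emph{graded Hodge structure} is a finite
sum $A=\bigoplus_a A^a[-a]$ with $A^a$ polarizable and pure of weight $a$. Symmetric
algebras are formed with the Koszul sign rule. Put $\L=\Q(-1)[-2]$ and
$H^a=H^a(S)[-a]$. Using a variable $z$ to record a second grading, define graded Hodge
structures $M_0=\Q,M_1,M_2,\dots$ by
\begin{equation}\label{M}
M(z)=\bigoplus_{a\geq0}M_a z^a=
\Sym\Big(z\big(\L\oplus (H^1\otimes\L)\oplus\L^2\big)\oplus z^2\L^3\Big).
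\end{equation}
We normalize intersection complexes so that $\IC(Y,\cV)$ is generically $\cV$ in
degree $0$, and we write $\IC_j=\IC(\sigma_j,\Q)$. Over the smooth curves $C\in|L|$
the orthogonal complements of $H^1(S)$ in $H^1(C)$ form a symplectic variation of
Hodge structure $\cV$. Let $\cP_j\subset\bigwedge^j\cV$ be the primitive part.

\begin{theorem}\label{main}
Suppose that $L$ is $(k-1)$-very ample, that $\sigma_k\neq\P$, and that the
non-integral curves have codimension greater than $k$ in $|L|$. Then
$\dim\sigma_k=3k-1$, and as complexes of Hodge modules
\begin{equation}\label{decomp}
\pi_{k*}\Q\cong\bigoplus_{j=1}^k \IC_j\otimes M_{k-j}.
\end{equation}
Up to constant summands, the Radon transform of $\IC_k$ is
$\IC(|L|,\cP_k)[-k]\otimes\L^{k-1}$.
\end{theorem}

\begin{example}
Let $S=\P^2$ and $L=\O(d)$. The unions of a curve of degree $a$ and a curve of degree
$d-a$ have codimension $a(d-a)\geq d-1$, and $\dim\P=d(d+3)/2$. So Theorem \ref{main}
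applies to the Veronese surface for all $k\leq d-2$.
\end{example}

\subsection*{Main theorem for any embedding which separates $2k$ points}

The hypothesis on the curves in $|L|$ can be traded for more positivity.

\begin{theorem}\label{any}
If $L$ is $(2k-1)$-very ample, then $\dim\sigma_k=3k-1$ and \eqref{decomp} holds.
\end{theorem}

Neither theorem contains the other. For the Veronese surface Theorem \ref{any} covers
the range $k\leq (d+1)/2$.

\begin{example}
For $k=2$ the multiplicities can be checked by hand. The map $\pi_2$ is bijective away
from $S$, which has codimension $3$ in $\sigma_2$, and its fiber over $x\in S$ is the
blow-up of $S$ at $x$. The summands supported on $S$ account for the cohomology of this
blow-up in degrees $3$ and $4$, and they are symmetric about degree $3$. This gives
$\L\oplus(H^1\otimes\L)\oplus\L^2=M_1$.
\end{example}

\subsection*{Relation with L. G\"ottsche's formula}

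By \cite{Go} and \cite{GS},
\begin{equation}\label{gottsche}
Z(z):=\bigoplus_{k\geq 0}H^*(S^{[k]})z^k\cong
\Sym\Big(\bigoplus_{m\geq1}z^m\,\L^{m-1}\otimes H^*(S)\Big).
\end{equation}
We delete from these generators a copy of the generators of \eqref{M}. What is left is
\begin{align*}
\cG={}&z\,(H^0\oplus H^1\oplus H^2_{\rm prim})\ \oplus\
z^2\,\L\otimes(H^0\oplus H^1\oplus H^2\oplus H^3)\\
&\oplus\ \bigoplus_{m\geq3}z^m\,\L^{m-1}\otimes H^*(S).
\end{align*}
Write $\Sym(\cG)=A(z)=\bigoplus_k A_kz^k$, so that $Z(z)\cong M(z)\otimes A(z)$.

\begin{theorem}\label{global}
Under the hypotheses of Theorem \ref{main} or of Theorem \ref{any}, the primitive
intersection cohomology of $\sigma_k$ is $A_k$. That is, for $a\leq 3k-1$ there is an
isomorphism of Hodge structures
$$\IH^a(\sigma_k)\cong\bigoplus_{b\geq0}A_k^{a-2b}(-b).$$
\end{theorem}

Poincar\'e duality gives the other degrees. In terms of the Betti numbers $b_1,b_2$ of
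$S$, the series $\sum_{k,a}\dim A_k^a\,t^az^k$ equals
$$\frac{(1-t^2z)(1-t^4z)(1-t^6z^2)}{(1+t^3z)^{b_1}}\prod_{m\geq1}
\frac{(1+t^{2m-1}z^m)^{b_1}(1+t^{2m+1}z^m)^{b_1}}
{(1-t^{2m-2}z^m)(1-t^{2m}z^m)^{b_2}(1-t^{2m+2}z^m)}.$$
For $S=\P^2$ the odd intersection Betti numbers vanish. The even ones are
$1,2,3,3,2,1$ for $\sigma_2$ and $1,2,4,5,6,5,4,2,1$ for $\sigma_3$.

To state the local result, split $\cG=U\oplus\cG^+$, where $U$ collects the terms
coming from $H^0$. Thus $U$ has a basis $u_1,u_2,\dots$, with $u_m$ of degree $2m-2$
and $z$-degree $m$. Let $R=\Sym(U)$, let $I\subset R$ be the ideal generated by $U$,
and let $T_r$ be the homology of the derived tensor product
$I\otimes^{\bf L}_R\dots\otimes^{\bf L}_R I$ of $r$ copies of $I$. The degree of a class
in $T_r$ is the sum of its homological degree and its degree in the $u_m$.

If $L$ is $(2k-1)$-very ample, every $\alpha\in\sigma_k$ lies in the span of a unique
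shortest subscheme $\eta(\alpha)$ (Lemma \ref{strata}). For a finite subscheme $\eta$
put $F_i(\eta)=\{\xi\in S^{[i]}\ |\ \xi\supset\eta\}$.

\begin{proposition}\label{local}
Let $L$ be $(2k-1)$-very ample, let $\alpha\in\sigma_k$, and let $\eta=\eta(\alpha)$.

{\rm (a)} The Poincar\'e polynomial of the stalk $(\IC_k)_\alpha$ is the coefficient of
$z^k$ in the quotient of the Poincar\'e series of $\bigoplus_i H^*(F_i(\eta))z^i$ by that
of $M(z)$. In particular it depends only on $S$, $k$ and $\eta$.

{\rm (b)} If $\eta$ consists of $r$ distinct points, it is the coefficient of $z^k$ in the
Poincar\'e series of $\Sym(\cG^+)\otimes T_r$.
\end{proposition}

\begin{remark}
Varieties of dimension at least three are not covered: the proof needs $S^{[k]}$ to be
smooth and the hyperplane sections to be curves. We also do not determine the local
cohomology modules of $\sigma_k$, which \cite{CDOR} does in the cases it treats.
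\end{remark}

\subsection*{Organization of the paper}

Section 2 collects what we need about Hodge modules and the Radon transform. In Section 3
we compute the Radon transform of $\pi_{k*}\Q$ and prove Theorem \ref{main}. In Section 4
we compare two embeddings of $S$ and obtain Theorem \ref{any}. Section 5 contains the
proofs of Theorem \ref{global} and Proposition \ref{local}.

\section{Hodge modules and the Radon transform}

We work in the bounded derived category of mixed Hodge modules \cite{Sa}, and all
functors are derived. A complex is called \emph{semisimple} if it is a direct sum of
shifts of polarizable pure Hodge modules. Its underlying complex is then a sum of shifts
of simple perverse sheaves. Smooth pullback and projective direct image preserve
semisimplicity.

Let $f:X\to Y$ be projective, with $X$ smooth and irreducible of dimension $n$. The
decomposition theorem and the relative hard Lefschetz theorem (\cite{BBD}, \cite{Sa}) give
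\begin{equation}\label{DT}
f_*\Q\cong\bigoplus_{Z,\,a}\IC(Z,\cV_{Z,a})[-a],\qquad
\cV_{Z,c+b}\cong\cV_{Z,c-b}(-b)\quad\text{for } c=n-\dim Z.
\end{equation}
Here $Z$ runs over the irreducible closed subvarieties of $Y$, and $\cV_{Z,a}$ is a
polarizable variation of Hodge structure of weight $a$ on a dense open subset of $Z$. At a
general point of $Z$ it is a summand of $R^af_*\Q$. The complex $\IC(f(X),\Q)$ is always a
summand of $f_*\Q$. We also recall the support condition: if $Z$ is a proper irreducible
closed subvariety of an irreducible variety $Y$, then at a general point of $Z$
\begin{equation}\label{supp}
\cH^a\IC(Y,\Q)=0\quad\text{for } a\geq\dim Y-\dim Z.
\end{equation}

\begin{remark}\label{fixed}
Let $\cP$ be a polarizable variation of Hodge structure with absolutely irreducible local
system. By the theorem of the fixed part, a polarizable variation whose local system is a
sum of copies of $\cP$ has the form $\cP\otimes H$, for a Hodge structure $H$ which is
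unique up to isomorphism.
\end{remark}

\begin{remark}
Exchanging the generators $z\L$ and $z\L^2$ in \eqref{M} shows that
\begin{equation}\label{Msym}
M_a^{3a+b}\cong M_a^{3a-b}(-b).
\end{equation}
\end{remark}

\begin{definition}
Let $q_1,q_2$ be the projections of
$\{(\alpha,F)\in\P\times|L|\ |\ \alpha(F)=0\}$ to $\P$ and to $|L|$. The \emph{Radon
transform} of a complex $K$ on $\P$ is $\Rad(K)=q_{2*}q_1^*K$.
\end{definition}

Up to constant complexes and a shift, $\Rad$ agrees with the Fourier-Deligne transform of
the corresponding complexes on $V^*$ and $V$. We prefer $\Rad$ because it is visibly defined
on Hodge modules and preserves semisimplicity. For a semisimple complex $K$ on a projective
space, $K^{\nc}$ denotes the sum of those simple summands whose underlying perverse sheaf is
not constant on the whole space.

The following is Brylinski's theorem (\cite{Bry}, Section 5; see also \cite{KW}, Chapter IV).
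Take perverse sheaves with complex coefficients. For a perverse sheaf $K$ on $\P$, the
perverse cohomology of $\Rad(K)[\dim\P-1]$ is constant outside degree $0$, and the part in
degree $0$ induces an equivalence between the categories of perverse sheaves on $\P$ and on
$|L|$ modulo the constant ones. We use it in the following form.

\begin{lemma}\label{radon}
Let $K$ be a non-constant simple perverse sheaf on $\P$. The perverse cohomology of
$\Rad(K)$ has exactly one non-constant composition factor $K^\sharp$, and it has
multiplicity one. If $K_1^\sharp\cong K_2^\sharp$, then $K_1\cong K_2$.
\end{lemma}

We apply the symbol $\sharp$ to an intersection complex by passing to its underlying perverse
sheaf with complex coefficients.

\section{Proof of the main theorem when few curves are reducible}

Throughout this section the hypotheses of Theorem \ref{main} are in force, and
$1\leq j\leq k$. Put $K_j=\pi_{j*}\Q$. The relative Hilbert scheme of the linear system is
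$$\cC_j=\{(\xi,F)\in S^{[j]}\times|L|\ |\ F|_\xi=0\},\qquad p_j:\cC_j\to|L|.$$
As $L$ is $(j-1)$-very ample, $\cC_j$ is a projective bundle over $S^{[j]}$. So it is smooth
and irreducible of dimension $\dim|L|+j$.

\begin{lemma}\label{dual}
We have $\Rad(K_j)^{\nc}\cong(p_{j*}\Q)^{\nc}\otimes\L^{j-1}$.
\end{lemma}

\begin{proof}
By proper base change, $\Rad(K_j)$ is the direct image on $|L|$ of the constant sheaf of
$$Y=\{(\xi,\alpha,F)\in B_j\times|L|\ |\ \alpha(F)=0\}.$$
Consider the projection $\rho:Y\to S^{[j]}\times|L|$. Over $\cC_j$ it is a $\P^{j-1}$-bundle,
with fibers $\langle\xi\rangle$. Over the complement its fibers are hyperplanes in
$\langle\xi\rangle$ (empty if $j=1$). The powers of the hyperplane class of $\P$ define a map
$$\bigoplus_{a=0}^{j-2}\Q_{S^{[j]}\times|L|}\otimes\L^a\to\rho_*\Q_Y .$$
It is an isomorphism off $\cC_j$, and the projective bundle formula over $\cC_j$ identifies
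its cone with $\Q_{\cC_j}\otimes\L^{j-1}$. Pushing forward to $|L|$ we get a morphism
$\Rad(K_j)\to p_{j*}\Q\otimes\L^{j-1}$ with constant cone. The induced maps on perverse
cohomology have constant kernels and cokernels. Both complexes are semisimple, so their
non-constant parts are isomorphic.
\end{proof}

We need the support theorem in the form of \cite{MS}, Theorem 1 (see also \cite{MY}): for a
family of integral, projective, locally planar curves over a smooth base, if the relative
Hilbert scheme of $j$ points is smooth, then every summand of the direct image of its constant
sheaf is supported on the whole base.

\begin{lemma}\label{full}
Every simple summand of $p_{j*}\Q$ has support $|L|$.
\end{lemma}

\begin{proof}
All fibers of $p_j$ have dimension at most $j$. Indeed, the subschemes of $S$ of length $m$
supported at a given point form a variety of dimension $m-1$ \cite{Bri}. So the subschemes of
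length $j$ supported at exactly $r$ points of a given curve depend on at most $r+(j-r)$
parameters.

We now use the Goresky-MacPherson inequality, whose proof is short. Let $Z$ be a support in
the decomposition \eqref{DT} of $p_{j*}\Q$, so that $c=j+{\rm codim}\,Z$. By the symmetry in
\eqref{DT}, $\cV_{Z,a}\neq0$ for some $a\geq c$. Since $R^ap_{j*}\Q=0$ for $a>2j$, we get
${\rm codim}\,Z\leq j\leq k$. By hypothesis $Z$ then meets the open set of integral curves.
The support theorem over this open set gives $Z=|L|$.
\end{proof}

Let $2\gamma$ be the rank of $\cV$. The monodromy group of $\cV$ is Zariski dense in
${\rm Sp}_{2\gamma}$ (\cite{De}, Th\'eor\`eme 5.10). Hence $\cP_1,\dots,\cP_\gamma$, which
correspond to the fundamental representations, are absolutely irreducible, non-constant and
pairwise non-isomorphic. For $1\leq i\leq\gamma$ put
$$\cQ_i=\IC(|L|,\cP_i)[-i]\otimes\L^{i-1}.$$

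\begin{proposition}\label{transform}
{\rm (a)} Every non-constant simple perverse sheaf occurring in $\Rad(K_j)$ is the one
underlying $\cQ_i$ for some $1\leq i\leq\min(j,\gamma)$.

{\rm (b)} If $j\leq\gamma$, then $\Rad(K_j)^{\nc}\cong\bigoplus_{i=1}^j\cQ_i\otimes M_{j-i}$.
\end{proposition}

\begin{proof}
By Lemma \ref{full}, $p_{j*}\Q$ is determined by its cohomology sheaves over the smooth
curves. There the fibers are symmetric products, and $H^*(C^{(j)})=\Sym^jH^*(C)$ \cite{Mac}.
So as a graded variation of Hodge structure the cohomology of the fibers is
$$\Sym^j\big(\Q\oplus H^1\oplus\L\oplus\cV[-1]\big)=
\bigoplus_{s=0}^j\Sym^{j-s}\big(\Q\oplus H^1\oplus\L\big)\otimes
\big(\textstyle\bigwedge^s\cV\big)[-s].$$
The Lefschetz decomposition expresses $\bigwedge^s\cV$ through the $\cP_i$ with
$0\leq i\leq\min(s,\gamma)$, where $\cP_0=\Q$. Together with Lemma \ref{dual} this proves (a).
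For $s\leq\gamma$ the decomposition reads
$$\big(\textstyle\bigwedge^s\cV\big)[-s]=\displaystyle\bigoplus_{i+2b=s}\cP_i[-i]\otimes\L^b.$$
Hence for $j\leq\gamma$ the multiplicity of $\cP_i[-i]$ is the coefficient of $z^{j-i}$ in
$$\Sym\big(z(\Q\oplus H^1\oplus\L)\oplus z^2\L\big)=M(\L^{-1}z).$$
This coefficient is $M_{j-i}\otimes\L^{i-j}$. Tensoring with $\L^{j-1}$ as in Lemma \ref{dual}
gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A secant variety which equals the next one is a linear space. Since $S$ spans $\P$ and
$\sigma_k\neq\P$, we have $\sigma_1\subsetneq\dots\subsetneq\sigma_k\subsetneq\P$. So the
complexes $\IC_1,\dots,\IC_k$ are non-constant and pairwise distinct, and no $K_j$ has a
constant summand.

We show by induction on $j\leq k$ that $j\leq\gamma$ and that $\IC_j^\sharp$ is the perverse
sheaf underlying $\cQ_j$. As $\IC_j$ is a summand of $K_j$, Proposition \ref{transform}(a)
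says that $\IC_j^\sharp$ underlies $\cQ_i$ for some $1\leq i\leq\min(j,\gamma)$. If $i<j$, then
$\IC_j^\sharp\cong\IC_i^\sharp$ by the inductive hypothesis, which contradicts Lemma
\ref{radon}. So $i=j$.

Let $K$ be any simple perverse sheaf occurring in $K_j$. By Proposition \ref{transform}(a) and
the last paragraph, $K^\sharp\cong\IC_i^\sharp$ for some $i\leq j$. By Lemma \ref{radon}, $K$ is
the perverse sheaf underlying $\IC_i$. Remark \ref{fixed} now yields graded Hodge structures
$M_{j,i}$, and one-dimensional Hodge structures $\Theta_i$ placed in a single degree, such that
$$K_j\cong\bigoplus_{i=1}^j\IC_i\otimes M_{j,i},\qquad
\Rad(\IC_i)^{\nc}\cong\cQ_i\otimes\Theta_i.$$
Apply $\Rad$ to the first formula and compare with Proposition \ref{transform}(b). We obtain
$$M_{j,i}\otimes\Theta_i\cong M_{j-i}\qquad(1\leq i\leq j\leq k).$$
Taking $j=i$ shows that $M_{i,i}$ is one-dimensional. It contains $\Q$ in degree $0$, because
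$\IC_i$ is a summand of $K_i$. Therefore $M_{i,i}=\Q$ and $\Theta_i=\Q$, and so
$M_{j,i}\cong M_{j-i}$. This proves \eqref{decomp} and the formula for $\Rad(\IC_k)$. Finally,
$M_{k,k}=\Q$ is the cohomology of a general fiber of $\pi_k$. This fiber is projective, so it is
a point, and $\dim\sigma_k=3k-1$.
\end{proof}

\section{Main theorem for any embedding which separates $2k$ points}

We deduce Theorem \ref{any} by comparing $L$ with a second line bundle $L'$ to which Theorem
\ref{main} applies. The stalks of $\pi_{k*}\Q$ do not depend on the embedding, and a recursion
of Kazhdan-Lusztig type shows that they determine the decomposition. First we produce $L'$.

\begin{lemma}\label{exists}
Let $N$ be a very ample line bundle on $S$. For $m\gg0$, the line bundle $L'=N^{m}$ is
$(2k-1)$-very ample and satisfies the hypotheses of Theorem \ref{main} for $1,\dots,k$.
\end{lemma}

\begin{proof}
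For large $m$ the bundle $L'$ is $(2k-1)$-very ample, has no higher cohomology, and has
$h^0(L')>3k$. The last condition ensures that its $k$-th secant variety is not the whole space.
It remains to check that a general $k$-dimensional linear subsystem of $|L'|$ consists of
integral curves. By \cite{KST}, Proposition 2.1, each curve $C$ in such a subsystem is reduced,
and its arithmetic genus exceeds that of its normalization by a number $\delta(C)\leq k$.
Suppose that $C=C_1+C_2$ with $0<a=N\cdot C_1\leq N\cdot C_2$. Then $a\leq m(N\cdot N)/2$, and
the Hodge index theorem gives
$$\delta(C)\geq C_1\cdot C_2=ma-C_1\cdot C_1\geq a\Big(m-\frac{a}{N\cdot N}\Big)\geq\frac m2.$$
This is impossible for $m>2k$.
\end{proof}

For the rest of this section $L$ is $(2k-1)$-very ample. We keep the notation $K_j=\pi_{j*}\Q$.
Put $\sigma_0=\emptyset$, and for $j\leq k$ let $G_j=\pi_j^{-1}(\sigma_j-\sigma_{j-1})$, an open
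subset of $B_j$. Parts (a) and (b) of the next lemma are standard.

\begin{lemma}\label{strata}
{\rm (a)} For $\alpha\in\sigma_k$ there is a unique subscheme $\eta(\alpha)$ of length at most $k$
such that, for every $\xi$ of length at most $k$, we have $\alpha\in\langle\xi\rangle$ if and only
if $\xi\supset\eta(\alpha)$.

{\rm (b)} The set $\sigma_j-\sigma_{j-1}$ consists of the $\alpha$ with $\eta(\alpha)$ of length
$j$. The map $G_j\to\sigma_j-\sigma_{j-1}$ is proper and bijective, and $\dim\sigma_j=3j-1$.

{\rm (c)} For $i,j\leq k$, the pullback of $K_i$ to $G_j$ is the pullback, along $G_j\to S^{[j]}$,
of a complex which does not depend on $L$.

{\rm (d)} Let $L'$ be another $(2k-1)$-very ample line bundle, and let $G_j'$ be the corresponding
variety. An isomorphism $L\cong L'$ over an open set $W\subset S$ identifies the parts of $G_j$ and
$G_j'$ over $W^{[j]}$, compatibly with the maps to $W^{[j]}$.
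\end{lemma}

\begin{proof}
Let $\xi,\xi'$ have length at most $k$. Their union $\zeta$ has length at most $2k$, so
$H^0(L|_\zeta)^*$ embeds in $V^*$. Inside this space the cones over $\langle\xi\rangle$ and
$\langle\xi'\rangle$ are the annihilators of the submodules defined by the ideals of $\xi$ and
$\xi'$. Hence $\langle\xi\rangle\cap\langle\xi'\rangle=\langle\xi\cap\xi'\rangle$. A shortest
subscheme whose span contains $\alpha$ therefore has the property in (a).

A subscheme of length at most $j$ is contained in one of length $j$. So $\alpha\in\sigma_j$ if and
only if $\eta(\alpha)$ has length at most $j$, and $G_j$ consists of the pairs
$(\eta(\alpha),\alpha)$ in $B_j$. It is not empty, since it contains a general point of the span of
$j$ distinct points. This proves (b).

Let $S^{[j,i]}\subset S^{[j]}\times S^{[i]}$ be the variety of pairs $\eta\subset\xi$; it is empty
if $i<j$. By (a), the fiber products $G_j\times_\P B_i$ and $G_j\times_{S^{[j]}}S^{[j,i]}$ are the
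same closed subset of $G_j\times S^{[i]}$. By proper base change, (c) holds for the direct image of
the constant sheaf under $S^{[j,i]}\to S^{[j]}$.

The fiber of $B_j$ over $\eta$ is the space of lines in $H^0(L|_\eta)^*$. Such a line belongs to
$G_j$ if and only if it annihilates no nonzero $\O_\eta$-submodule of $H^0(L|_\eta)$. Over
$W^{[j]}$ this description involves only $L|_W$, which gives (d).
\end{proof}

Let $Z\subset\P$ be an irreducible closed subvariety. Consider admissible variations of mixed Hodge
structure defined on a smooth dense open subset of $Z$, and identify two of them if they agree on a
smaller one. They form an abelian category with objects of finite length, which depends only on the
birational class of $Z$. Let $\mathcal K_Z$ be its Grothendieck group. The cohomology sheaves of a
complex $K$ on $\P$ restrict to objects of this category, and we set
$$[K]_Z=\sum_a\,[\cH^a(K)|_Z]\,t^a\in\mathcal K_Z[t^{\pm1}].$$
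This class is additive on direct sums and compatible with tensoring by graded Hodge structures.
Polarizable pure variations are semisimple, so they are determined by their classes in
$\mathcal K_Z$.

\begin{proof}[Proof of Theorem \ref{any}]
The dimension was found in Lemma \ref{strata}(b). We prove \eqref{decomp} by induction on $k$, the
case $k=1$ being trivial. Choose $L'$ as in Lemma \ref{exists}, and mark the objects attached to it
with a prime. Then \eqref{decomp} holds for $K_1',\dots,K_k'$ by Theorem \ref{main}, and for
$K_1,\dots,K_{k-1}$ by induction. By Lemma \ref{strata}(b) we can write $K_k=\IC_k\oplus D$ with $D$
supported on $\sigma_{k-1}$. We must show that $D$ is isomorphic to
$$E=\bigoplus_{i=1}^{k-1}\IC_i\otimes M_{k-i}.$$

Let $Z\subset\sigma_{k-1}$ be irreducible and closed. Its general point lies in
$\sigma_j-\sigma_{j-1}$ for some $j<k$. A bijective morphism of complex varieties is birational, so
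$Z$ is birational to its preimage in $G_j$. Pick a point $(\eta,\alpha)$ of this preimage and an open
set $W\supset\eta$ on which $L$ and $L'$ are both trivial. By Lemma \ref{strata}(b),(d) we obtain a
closed subvariety $Z'\subset\sigma_j'$ and a birational map between $Z$ and $Z'$ over $S^{[j]}$. It
identifies $\mathcal K_Z$ with $\mathcal K_{Z'}$, and Lemma \ref{strata}(c) gives
$$[K_i]_Z=[K_i']_{Z'}\qquad(i\leq k).$$
For $i<k$ both sides decompose according to \eqref{decomp}. Since $M_0=\Q$, induction on $i$ gives
$[\IC_i]_Z=[\IC_i']_{Z'}$ for $i<k$. The equality for $i=k$ then becomes
$$[D]_Z-[E]_Z=[\IC_k']_{Z'}-[\IC_k]_Z.$$
Put $c=3k-1-\dim Z$. By \eqref{supp}, the right side involves only powers $t^a$ with $a<c$. Thus
\begin{equation}\label{agree}
[D]_Z\text{ and }[E]_Z\text{ have the same coefficient of }t^a\text{ for all }a\geq c.
\end{equation}

Now write
$$D=\bigoplus_{Z,a}\IC(Z,\mathcal D_{Z,a})[-a],\qquad
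E=\bigoplus_{Z,a}\IC(Z,\mathcal E_{Z,a})[-a].$$
Suppose that $D\not\cong E$, and let $Z$ be maximal among the subvarieties with
$\mathcal D_{Z,a}\not\cong\mathcal E_{Z,a}$ for some $a$. Summands whose support does not contain $Z$
contribute nothing to $[D]_Z$ and $[E]_Z$. Those whose support strictly contains $Z$ are the same in
$D$ and $E$. So \eqref{agree} gives $\mathcal D_{Z,a}\cong\mathcal E_{Z,a}$ for all $a\geq c$.

On the other hand $\mathcal D_{Z,c-b}\cong\mathcal D_{Z,c+b}(b)$ by \eqref{DT}. The same symmetry
holds for $\mathcal E$. Indeed, $\mathcal E_{Z,a}=0$ unless $Z=\sigma_i$ for some $i<k$. In that case
$c=3(k-i)$ and $\mathcal E_{Z,a}=M_{k-i}^a$, and \eqref{Msym} applies. Hence
$\mathcal D_{Z,a}\cong\mathcal E_{Z,a}$ for all $a$, contrary to the choice of $Z$.
\end{proof}

\section{Relation with L. G\"ottsche's formula}

Graded Hodge structures form a semisimple category, so they are determined by their classes in its
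Grothendieck ring. We compute with power series in $z$ over this ring, where $M(z)$ is invertible.

\begin{proof}[Proof of Theorem \ref{global}]
Either set of hypotheses for $k$ implies the same set for all $j\leq k$. Take the cohomology of
\eqref{decomp} for these $j$, and use
$H^*(B_j)=H^*(S^{[j]})\otimes(1+\L+\dots+\L^{j-1})$. This gives
\begin{equation}\label{series}
(1-\L)\,M(z)\sum_{j=1}^k\IH^*(\sigma_j)z^j\equiv Z(z)-Z(\L z)\pmod{z^{k+1}}.
\end{equation}
Let ${}^\vee$ denote duality of graded Hodge structures, a ring involution which reverses degrees.
Poincar\'e duality gives $H^*(S^{[j]})^\vee\L^{2j}=H^*(S^{[j]})$. By \eqref{Msym} and polarizability,
$M_a^\vee\L^{3a}=M_a$. Dualize the identity $Z(z)=M(z)A(z)$ and substitute $\L^3z$ for $z$. The
result is
$$Z(\L z)=M(z)\sum_jA_j^\vee\L^{3j}z^j.$$
After division by $M(z)$, the coefficient of $z^k$ in \eqref{series} reads
$$(1-\L)\,\IH^*(\sigma_k)=A_k-A_k^\vee\L^{3k}.$$
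The part of $\cG$ of $z$-degree $m$ lies in degrees at most $3m-1$: its top degree is $2$ for $m=1$,
it is $5$ for $m=2$, and it is $2m+2$ for $m\geq3$. Therefore $A_k$ lies in degrees at most $3k-1$,
and $A_k^\vee\L^{3k}$ lies in degrees at least $3k+1$. So for $a\leq3k-1$ we have
$\IH^a(\sigma_k)\cong\IH^{a-2}(\sigma_k)(-1)\oplus A_k^a$, and the theorem follows.
\end{proof}

For the local statement we use the theorem of G\"ottsche and Soergel \cite{GS} behind
\eqref{gottsche}. Let $h:S^{[i]}\to S^{(i)}$ be the Hilbert-Chow morphism. For a sequence
$\nu=(a_1,a_2,\dots)$ with $\sum ma_m=i$, let $s_\nu:\prod_m S^{(a_m)}\to S^{(i)}$ be the finite map
sending $(D_m)$ to $\sum mD_m$. Then
\begin{equation}\label{HC}
h_*\Q\cong\bigoplus_\nu s_{\nu*}\Q\otimes\L^{\sum(m-1)a_m}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{local}]
By Lemma \ref{strata}(a), $\pi_i^{-1}(\alpha)=F_i(\eta)$ for $i\leq k$. Taking stalks at $\alpha$ in
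\eqref{decomp} for all $i\leq k$ proves (a).

Let $\eta=\{x_1,\dots,x_r\}$ be reduced. Then $F_i(\eta)$ is the preimage under $h$ of the set of
cycles containing every $x_s$. By \eqref{HC} and proper base change,
$$H^*(F_i(\eta))\cong\bigoplus_\nu H^*(X_\nu)\otimes\L^{\sum(m-1)a_m},$$
where $X_\nu\subset\prod_mS^{(a_m)}$ is the set of those $(D_m)$ for which every $x_s$ lies in some
$D_m$. As only Betti numbers are at issue, we may compute homology instead.

Triangulate $S$ so that the $x_s$ are vertices, and let $C$ be the rational chain complex. The
preimage of $X_\nu$ in $\prod_mS^{a_m}$ is the subcomplex formed by the product cells which have every
$x_s$ among their factors. The homology of $X_\nu$ is that of the coinvariants of the chains of this
subcomplex under the product of symmetric groups. Let $u_m$ label the $m$-th block of factors and sum
over $\nu$. We find that $\bigoplus_iH_*(F_i(\eta))z^i$ is the homology of the ideal
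$$J=I_1\cdots I_r\subset\Sym(U\otimes C),$$
where $I_s$ is generated by $U\otimes x_s$.

Choose $1$-chains $e_2,\dots,e_r$ with $\partial e_s=x_s-x_1$, and let $C'\subset C$ be the subcomplex
spanned by the $x_s$ and the $e_s$. Its homology is $\Q$ in degree $0$, and it maps isomorphically to
$H_0(S)$. So $C=C'\oplus C''$ for a subcomplex $C''$ with homology $H_{>0}(S)$. Accordingly
$$J=J'\otimes\Sym(U\otimes C''),\qquad
J'=I^{\otimes r}\otimes\textstyle\bigwedge\big(U\otimes\langle e_2,\dots,e_r\rangle\big).$$
The complex $J'$ is the Koszul complex of the $R^{\otimes r}$-module $I^{\otimes r}$ with respect to
the regular sequence $u_m\otimes x_s-u_m\otimes x_1$ ($m\geq1$, $2\leq s\leq r$). This sequence
generates the kernel of the multiplication map $R^{\otimes r}\to R$. Hence the homology of $J'$ is
$T_r$. The homology of the second factor is $\Sym(U\otimes H_{>0}(S))$. By the definition of $\cG^+$
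it has the same Poincar\'e series as $M(z)\otimes\Sym(\cG^+)$. Dividing by the series of $M(z)$ and
applying (a), we obtain (b).
\end{proof}

\begin{example}
At a general point of $\sigma_{k-1}$, with $k\geq2$, the fiber $F_k(\eta)$ is the blow-up of $S$ at
$k-1$ points. By Proposition \ref{local}(a) the stalk of $\IC_k$ there has Poincar\'e polynomial
$1+b_1t+(b_2+k-2)t^2$. So, unlike the secant varieties of a rational normal curve \cite{Br},
$\sigma_k$ is not a rational homology manifold.

For $r=1$ we have $T_1=I$. For $r=2$ the homology in degree $a\geq1$ is
${\rm Tor}^R_a(I,I)=\bigwedge^{a+2}U$, and the class $u_1\wedge u_2\wedge u_3$ has $z$-degree $6$ and
degree $7$. Thus for the Veronese surface with $d\geq11$, the complex $\IC_6$ has a nonzero stalk in
degree $7$ at a general point of $\sigma_2$, although $\IH^*(\sigma_6)$ lies in even degrees.
\end{example}

\end{document}
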